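\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}

\begin{document}

\title{\bf\large FALSE POSITIVE CONTROL FOR THE LOCAL LIKELIHOOD RATIO STATISTIC: ALL SAMPLE SIZES AND THE OPTIMAL RATE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Li and Siegmund approximated the false positive probability of the local likelihood ratio statistic for change-points in a normal mean, assuming that the sample size $m$ is of the order of the square of the threshold $b$. We prove that the Poisson form of their approximation holds for every $m\ge2$, with relative error $O(b^{-2})$ uniformly in $m$, and that this rate is best possible. We also obtain the Gumbel limit of the statistic and extend the results to multivariate observations.
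\end{abstract}

\section{Introduction}

Measurements such as copy number along a chromosome are often modeled as a step function observed with noise. In the simplest version, $X_1,\dots,X_m$ are independent normal variables with unit variance and piecewise constant mean. Let $S_l=X_1+\dots+X_l$. For a triple $t=(i,j,k)$ with $0\le i<j<k\le m$, write $u=j-i$, $v=k-j$ and $n=u+v$. The likelihood ratio statistic for a change at $j$, against the background $(i,k]$, is
\begin{equation}\label{Z}
Z_t=\Big(\frac{S_j-S_i}{u}-\frac{S_k-S_j}{v}\Big)\Big/\Big(\frac1u+\frac1v\Big)^{1/2}.
\end{equation}
Wild binary segmentation \citep{Fr14} evaluates \eqref{Z} on randomly chosen backgrounds. The local likelihood ratio procedure of \citet{FLS} uses all backgrounds and reports a change where $|Z_t|$ reaches a threshold $b$. Its false positive probability is governed by the law, under a constant mean, of
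\[
Z_m^*=\max_{0\le i<j<k\le m}|Z_{i,j,k}|.
\]

Theorem 2.1 of \citet{FLS} gives an asymptotic equivalent of $\p(Z_m^*\ge b)$ as $b\to\infty$ with $m\asymp b^2$, without an error bound. In that range the probability is exponentially small in $m$. A fixed significance level instead requires $b^2\sim2\log m$. For such long sequences those authors suggest a Poisson modification of their formula and support it by simulation.

More is known for scans that compare one window with a known mean. \citet{SV95} and \citet{Ka07} found the Gumbel limit of $\max_{i<j}(S_j-S_i)/(j-i)^{1/2}$; see also \citet{SY00}, \citet{KW14} and \citet{SA16}. The general theory of \citet{CL06} gives first order tail asymptotics for locally stationary fields on compact sets. The closest result with a rate is due to \citet{FS16}. For a single window length proportional to $b^2$, in an exponential family, their bound on the relative error contains a term of order $(\log b)^2/b^2$. For a sparse family of triples, \citet{JW24} obtain finite sample control from a weighted Bonferroni inequality. We know of no limit law or error bound for $Z_m^*$ itself.

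Our first result removes the restriction on $m$ and bounds the relative error by $C/b^2$. Our second shows that this order cannot be improved, even when $m\asymp b^2$. The main tools are an exact identity for the field $Z$ given one of its values, and an expansion of random walk probabilities in a complex drift. In that expansion the two largest error terms cancel, which is what avoids a logarithmic loss.

Section 2 states the results and begins the proof. Section 3 treats multivariate observations, and Section 4 lists what remains open. Complete proofs are in the Appendix.

\medskip\noindent{\bf Remarks.}
(i) As \citet{FLS} observe, the law of $Z_m^*$ also controls false positives when change-points are present. On a background containing no change, \eqref{Z} depends only on the noise.

\smallskip\noindent
(ii) Normality cannot simply be dropped for the statistic \eqref{Z}. If $X_l=\pm1$, then $Z_m^*\le m^{1/2}$. For one window, \citet{KW14} show that even the normalization of the maximum depends on the distribution.

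\section{Approximate $p$-values}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. The letters $c,C$ denote positive absolute constants that may change from line to line, and $A\asymp B$ means $c\le A/B\le C$. Let
\[
\nu(y)=2y^{-2}\exp\Big\{-2\sum_{q\ge1}q^{-1}\Phi(-yq^{1/2}/2)\Big\},
\]
and, with $n=u+v$, put
\begin{equation}\label{lambda}
\lambda(m,b)=\frac{b^6\Phi(-b)}4\sum_{\substack{u,v\ge1\\ u+v\le m}}\frac{m-n+1}{uvn}\,
\nu\Big(b\sqrt{\frac{u}{vn}}\Big)\nu\Big(b\sqrt{\frac{v}{un}}\Big)\nu\Big(b\sqrt{\frac{n}{uv}}\Big).
\end{equation}
This is the expression of \citet{FLS}, with their weight $m-n$ replaced by the exact number $m-n+1$ of positions of the background.

\begin{theorem}\label{t1}
Let $X_1,\dots,X_m$ be independent $N(\mu,1)$ variables. There are absolute constants $b_0$ and $C$ such that, for all $b\ge b_0$ and all $m\ge2$,
\begin{equation}\label{main}
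\Big|\frac{-\log\p(Z_m^*<b)}{\lambda(m,b)}-1\Big|\le\frac C{b^2}
\qquad\text{and}\qquad
\Big|\frac{\p(Z_m^*\ge b)}{1-e^{-\lambda(m,b)}}-1\Big|\le\frac C{b^2}.
\end{equation}
\end{theorem}

Neither bound can be replaced by $o(b^{-2})$, as the next theorem shows.

\begin{theorem}\label{t2}
In the same setting there are absolute constants $b_0$ and $c>0$ such that, for $b\ge b_0$ and $b\le m\le cb^2$,
\[
\p(Z_m^*\ge b)\ge(1+cb^{-2})\,\lambda(m,b).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $J=\int_0^\infty\!\int_0^\infty\nu(y)\nu(z)\nu(y+z)\,dy\,dz$. Then $J<\infty$, and for every real $y$,
\[
\lim_{m\to\infty}\p\Big\{\tfrac12(Z_m^*)^2-\log m-\tfrac32\log\log m-\log(J/\sqrt\pi)\le y\Big\}=\exp(-e^{-y}).
\]
\end{corollary}

The proof starts from the decomposition according to the maximizing triple, which \citet{FLS} adapted from \citet{ZL11}. The maximizer is almost surely unique, because no two of the linear forms $Z_t$ are proportional. Hence
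\begin{equation}\label{argmax}
\p(Z_m^*\ge b)=2\int_b^\infty\varphi(x)\sum_tQ_t(x)\,dx,\qquad Q_t(x)=\p(Z_m^*\le x\mid Z_t=x).
\end{equation}
Let $W_q$ be a random walk with standard normal steps, and put
\[
p_N(d)=\p(W_q\le dq,\ 1\le q\le N),\qquad p(d)=p_\infty(d).
\]
Then $p(d)^2=2d^2\nu(2d)$ for $d>0$ \citep[Corollary 8.44]{Si85}. As in \citet{FLS}, moving $i$, $j$ or $k$ in either direction produces six random walks, with drifts $-d_1,-d_2,-d_3$, where
\[
d_1=\frac x2\sqrt{\frac v{un}},\qquad d_2=\frac x2\sqrt{\frac n{uv}},\qquad d_3=\frac x2\sqrt{\frac u{vn}}.
\]
Define
\[
w_t(x)=w_{u,v}(x)=\{p(d_1)p(d_2)p(d_3)\}^2,\qquad G_m(x)=\sum_tw_t(x).
\]
Then $\lambda(m,b)=2\Phi(-b)G_m(b)$. The task is to show that $Q_t(x)$ is close to $w_t(x)$ at all scales of $u$ and $v$, with relative errors whose weighted average is $O(x^{-2})$. This is done in Appendix A.

\medskip\noindent{\bf Remarks.}
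(i) Changing $m-n+1$ back to $m-n$ lowers \eqref{lambda} by a relative amount $O(1/m)$; see \eqref{G}. Thus Theorem \ref{t1} contains Theorem 2.1 of \citet{FLS}, which our proof does not use. Theorem \ref{t2} applies to their expression as well.

\smallskip\noindent
(ii) Suppose $b\ge1$ solves $1-e^{-\lambda(m,b)}=\alpha\le1/2$. Since $\lambda(m,b)\ge cm\Phi(-b)$, we have $b^2\ge\log m$ for large $m$. The true false positive probability is therefore $\alpha\{1+O(1/\log m)\}$, uniformly in $\alpha$.

\smallskip\noindent
(iii) The first bound in \eqref{main} is informative even when $\lambda$ is very large. It comes from the Gaussian correlation inequality, used in the manner of \citet{Si67}, in place of a Poisson limit theorem.

\section{Multivariate Observations}

Now let the $X_l$ be independent $N_r(\mu,I)$ vectors. Then \eqref{Z} is a vector, and we define $Z_m^*$ using its Euclidean norm. Put
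\[
\lambda_r(m,b)=\p(\chi_r^2\ge b^2)\,G_m(b).
\]

\begin{theorem}\label{t3}
For each $r\ge1$, Theorems \ref{t1} and \ref{t2} hold with $\lambda_r$ in place of $\lambda$ and with constants depending only on $r$. Corollary \ref{cor} holds with the centering
\[
\log m+(1+r/2)\log\log m+\log\{J/\Gamma(r/2)\}.
\]
\end{theorem}

For fixed dimension this justifies the multivariate approximation proposed in a remark of \citet{FLS}. Their curvature correction changes $\lambda_r$ only by a factor $1+O(b^{-2})$.

\section{Discussion}

For normal observations, the approximation \eqref{lambda} needs no relation between sample size and threshold, and its worst relative error has exact order $b^{-2}$. The lower bound comes from backgrounds that reach the end of the sequence, where one of the six random walks is missing.

We have not computed the constants, and we prove the lower bound only in the range of Theorem \ref{t2}. We do not treat growing dimension, multiscale penalties, or likelihood ratio statistics for other exponential families.

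\section{Appendix}

\subsection{Appendix A}

Here we prove Theorem \ref{t1}. Claims are stated where they are needed and proved afterwards.

Take $\mu=0$, let $x\ge b\ge b_0$ with $b_0$ large, and extend $(X_l)$ to an i.i.d.\ sequence indexed by $\mathbb Z$. Reversing the sequence interchanges $u$ and $v$, so we need only estimate triples with $u\le v$. For these,
\begin{equation}\label{ds}
\begin{gathered}
d_3\le d_1\le d_2=d_1+d_3,\qquad ud_1=vd_3,\qquad x^2/8\le ud_1^2\le x^2/4,\\
nd_1d_3=x^2/4,\qquad \kappa:=\frac1{nd_3^2}=\frac{4v}{x^2u}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
For $d>0$ and $N\ge0$ put
\[
\xi(d,N)=\frac{e^{-(N+1)d^2/16}}{p(d)(N+1)^{1/2}}.
\]

\begin{claim}\label{c1}
(a) $p(d)\asymp1\wedge d$ and $p_N(d)\asymp1\wedge\{d+(N+1)^{-1/2}\}$.

(b) The function $p_N$ extends to an entire function, and $p$ extends analytically to $|\arg z|<\pi/4$. For $|z-d|\le d/4$ and $1\le l\le4$,
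\[
|p_N(z)-p(z)|\le Cp(d)\xi(d,N),\qquad |p^{(l)}(z)|\le Cp(d)d^{-l}e^{-d^2/16}.
\]
\end{claim}

\begin{claim}\label{c2}
Suppose $u\le v\le x^2u$. Put
\[
\delta_t=(x^{-2}+\kappa^2)e^{-cd_3^2},\qquad \xi_t=\{1+\xi(d_1,i)\}\{1+\xi(d_3,m-k)\}-1,
\]
where $c$ is sufficiently small. Then
\begin{equation}\label{local}
w_t(1-C\delta_t)-Cm^3e^{-cx}\le Q_t(x)\le w_t(1+C\delta_t+C\xi_t).
\end{equation}
If $k=m$, then also
\begin{equation}\label{edge}
Q_t(x)\ge\frac{w_t}{p(d_3)}(1-C\kappa)-Cm^3e^{-cx}.
\end{equation}
\end{claim}

Call a triple \emph{ordinary} if $u\wedge v\le b^4$ and $u\vee v\le b^2(u\wedge v)$, and \emph{exceptional} otherwise. Exceptional triples exist only when $m>b^2$.

\begin{claim}\label{c3}
The exceptional triples can be divided into at most $Cmb^2$ cells, on each of which $\p(\max|Z_t|\ge b)\le C\Phi(-b)$.
\end{claim}

\emph{Step 1: sums of weights and errors.}
Put $\bar m=m\wedge x^2$ and $\omega_u=(1\wedge x^2/u)^2$, so that $\sum_u\omega_u\le Cx^2$. For $u\le v$ we have $d_3^2\asymp x^2u/v^2$, and Claim \ref{c1}(a) gives
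\begin{equation}\label{w}
w_{u,v}(x)\asymp\omega_u(1\wedge d_3^2)\le C(1+u/x^2)^{-3/2}(1+v/x^2)^{-3/2}.
\end{equation}
It follows that
\begin{equation}\label{G}
\sum_{u+v\le m}w_{u,v}(x)\le C\bar m^2,\qquad G_m(x)\asymp m\bar m^2.
\end{equation}
For the lower bound use $\bar m/8\le u,v\le\bar m/4$, or $u=v=1$ if $\bar m<16$. By Claim \ref{c1}(b), $0\le d\,p'(d)/p(d)\le C$, so
\begin{equation}\label{mono}
1\le w_{u,v}(x)/w_{u,v}(b)\le(x/b)^C.
\end{equation}

We next sum the errors in \eqref{local} over triples with $u\le v\le x^2u$. Summing first over $u$ gives, for each fixed $c>0$,
\begin{equation}\label{H}
H:=\sum_{u\le v\le m}\omega_ue^{-cd_3^2}\le Cm\min(x^2,m^2/x^2)=Cm\bar m^2/x^2.
\end{equation}
Since $d_3^2\kappa^2\le4/(x^2u)$,
\begin{equation}\label{kap}
\sum w_t\kappa^2\le Cm\sum_{u\le m}\omega_u\frac{m\wedge x^2u}{x^2u}\le Cm\min\{x^2,\ m\log(2m)/x^2\}.
\end{equation}
For the terms $\xi_t$, note that $\sum_N\xi(d,N)\le Cd^{-2}e^{-cd^2}$. Also, since $\sum_{i=0}^L\{(i+1)(L-i+1)\}^{-1/2}$ is bounded in $L$,
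\[
\sum_{i=0}^{m-n}\xi(d_1,i)\xi(d_3,m-n-i)\le Cp(d_3)^{-2}e^{-d_3^2/16}\le Cd_3^{-2}e^{-cd_3^2}.
\]
Hence $\sum w_t\xi_t\le CH$. Together with \eqref{G}, these bounds give
\begin{equation}\label{errsum}
\sum w_t(\delta_t+\xi_t)\le CG_m(x)/x^2.
\end{equation}
Finally, \eqref{w} with $x=b$ yields
\begin{equation}\label{exc}
\sum_{v>b^2u}w_{u,v}(b)+\sum_{v\ge u>b^4}w_{u,v}(b)\le C\sum_u\omega_u+C\sum_{u>b^4}\frac{b^6}{u^2}\le Cb^2.
\end{equation}
So exceptional triples contribute $O(G_m(b)/b^2)$ to $G_m(b)$.

\emph{Step 2: $m\le b^{10}$.}
By Claim \ref{c2}, \eqref{errsum}, \eqref{mono} and \eqref{exc},
\[
\sum_{t\ \rm ordinary}Q_t(x)=G_m(b)\big[1+O\{b^{-2}(x/b)^C+(x/b)^C-1\}\big].
\]
The additive errors in \eqref{local} total at most $Cm^6e^{-cx}$ and are absorbed here. Since $\int_b^\infty\varphi(x)\{(x/b)^C-1\}dx=O(b^{-2})\Phi(-b)$, ordinary triples contribute $\lambda\{1+O(b^{-2})\}$ to \eqref{argmax}. If there are exceptional triples, then $m>b^2$, and by Claim \ref{c3} they contribute at most $Cmb^2\Phi(-b)=O(\lambda/b^2)$. Thus
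\begin{equation}\label{poly}
\p(Z_m^*\ge b)=\lambda(m,b)\{1+O(b^{-2})\}\qquad(m\le b^{10}).
\end{equation}
In this range $\lambda\le Cb^{14}\Phi(-b)$, so the first bound in \eqref{main} follows.

\emph{Step 3: $m>b^{10}$.}
Let $\gamma(b)=\sum_{u,v\ge1}w_{u,v}(b)\asymp b^4$. Ordinary triples have $u,v\le b^6$. By \eqref{exc}, therefore,
\begin{equation}\label{linear}
\lambda(L,b)=2\Phi(-b)\gamma(b)L\{1+O(b^{-2})\}\qquad(L\ge b^8).
\end{equation}
Divide $\{1,\dots,m\}$ into consecutive blocks with lengths between $b^8$ and $3b^8$. The maxima over triples inside distinct blocks are independent. Hence \eqref{poly} and \eqref{linear} give
\[
-\log\p(Z_m^*<b)\ge\lambda(m,b)(1-Cb^{-2}).
\]

For the reverse bound we use the Gaussian correlation inequality \citep{Ro14}. It states that a centered Gaussian measure on a Euclidean space satisfies $\p(A\cap B)\ge\p(A)\p(B)$ for symmetric convex sets $A,B$. Enlarge each block by $\lceil b^6\rceil$ on both sides. Every triple then lies inside an enlarged block or belongs to a cell of Claim \ref{c3}. Apply the inequality repeatedly to the events $\{\max|Z_t|<b\}$ for these blocks and cells. By \eqref{poly} and \eqref{linear},
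\[
-\log\p(Z_m^*<b)\le\lambda(m,b)(1+Cb^{-2})+Cmb^2\Phi(-b)\le\lambda(m,b)(1+Cb^{-2}).
\]
This proves the first bound in \eqref{main}. The second follows because $1-e^{-y}$ increases and $(1-e^{-y})/y$ decreases.
\end{proof}

\begin{proof}[Proof of Claim \ref{c1}]
We use the ladder variables, whose analytic dependence on the drift was studied by \citet{CP97}. Let $T=\min\{q:W_q>0\}$. Classical results \citep[Chapters XII and XVIII]{Fe71} give $\E W_T<\infty$ and
\[
\p(T>N)=\binom{2N}{N}4^{-N}\asymp(N+1)^{-1/2}.
\]
A change of measure gives
\[
p_N(z)=1-\E\big[e^{-zW_T-Tz^2/2};\,T\le N\big]
\]
for real $z$, including $N=\infty$ when $z>0$. This formula defines the extensions.

If $|z-d|\le d/2$, then $\operatorname{Re}z>0$ and $\operatorname{Re}z^2\ge d^2/8$. Hence
\[
|p_N(z)-p(z)|\le e^{-(N+1)d^2/16}\,\p(T>N),\qquad |1-p(z)|\le e^{-d^2/16},
\]
\[
|p(z)|\le\E\min(2,\ |z|W_T+T|z|^2/2)\le Cd.
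\]
Also $p(d)\ge c\,\p(T\ge d^{-2})\ge c(1\wedge d)$, and
\[
p(d)\vee\p(T>N)\le p_N(d)\le p(d)+\p(T>N).
\]
This proves (a) and the first bound in (b). It also shows that $|p(z)-p(d)|\le Cp(d)e^{-d^2/16}$ for $|z-d|\le d/2$. Cauchy's estimates give the second bound.
\end{proof}

\begin{proof}[Proof of Claim \ref{c3}]
Consider $u\le v$ and $U\le u<2U$, where $U\le m$ is a power of two. Divide the integers into intervals of $\ell=\lceil U/b^2\rceil$ points. Divide $(0,1]$, starting from $0$, into intervals of length at most $b^{-2}$, all but the last having exactly that length. A cell consists of triples that share $U$ and the intervals containing $i$, $j$ and $U/v$.

There are at most $CmU/\ell^2\le Cm\min(U,b^4/U)$ choices for the first two intervals. If $v>b^2u$, there is one choice for the third. Otherwise there are at most $2b^2$ choices, and an exceptional triple has $U>b^4/2$. Summing over $U$ gives at most $Cmb^2$ cells.

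The means of the $X_l$ over two intervals $I,I'$ differ by a variable of variance $|I\triangle I'|/(|I||I'|)$. Apply this to the left windows of two triples $s,s'$ in a cell. For the right windows, first change the length and then shift. After normalization we obtain, with primes marking the coordinates of $s'$,
\[
\E(Z_s-Z_{s'})^2\le C\Big\{\frac{|i-i'|+|j-j'|}U+\Big|\frac Uv-\frac U{v'}\Big|\Big\}\le\frac C{b^2}.
\]
Fix $t$ in the cell. Let $R_s=Z_s-\E(Z_s\mid Z_t)$ and $R=\max_s|R_s|$. Then $R$ is independent of $Z_t$, we have $R_t=0$, and the increments of $R_s$ satisfy the same bound.

The Sudakov--Fernique inequality says that the expected maximum of a centered Gaussian family increases with the variances of its increments. Comparison with a sum of three independent Brownian motions gives $\E R\le C/b$. Gaussian concentration gives, for $y>0$,
\[
\E e^{yR}\le\exp\{y\E R+\tfrac12y^2\max_s\operatorname{Var}R_s\};
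\]
see \citet{BLM13} for both inequalities. Thus $\E e^{2bR}\le C$. The hazard rate of $|Z_t|$ is at most $2b$ on $[0,b]$, so
\[
\p(\max_s|Z_s|\ge b)\le\p(|Z_t|+R\ge b)\le2\Phi(-b)\,\E e^{2bR}\le C\Phi(-b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{c2}]
All probabilities in this proof are conditional on $Z_t=x$. Note that $4/x^2\le\kappa\le4$.

\emph{Step 1: an exact identity.}
Let $\mu_1,\mu_2,\bar X$ be the means of the observations on $(i,j]$, $(j,k]$ and $(i,k]$. Put $V=1/u+1/v$ and $\Delta=xV^{1/2}=2d_2$. Then
\[
\mu_1=\bar X+2d_1,\qquad\mu_2=\bar X-2d_3,\qquad \Delta/(2V)=ud_1=vd_3.
\]
For $l\in\mathbb Z$ define $\beta_a(l)=S_l-S_j-(l-j)\mu_a$, $a=1,2$, and
\begin{align*}
A_1(l)&=-\beta_1(l)-d_1(l-i),\\
A_2(l)&=\beta_1(l)+d_2(l-j)=\beta_2(l)-d_2(l-j),\\
A_3(l)&=-\beta_2(l)+d_3(l-k).
\end{align*}
With $(t_1,t_2,t_3)=(i,j,k)$, we have $A_a(t_a)=0$.

Let $s=(i',j',k')=(i+g,j+h,k+f)$ be another triple. Let $u',v',V'$ be the corresponding quantities, and put $Y_s=Z_s\sqrt{V'}$. Then
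\begin{align*}
Y_s&=\Delta+\frac{\beta_1(j')-\beta_1(i')}{u'}-\frac{\beta_2(k')-\beta_2(j')}{v'}\\
&=\Delta+\frac{A_1(i')}{u'}+V'A_2(j')+\frac{A_3(k')}{v'}+\frac{\Delta(V'-V)}{2V}+h\Big(\frac{d_1}{v'}-\frac{d_3}{u'}\Big).
\end{align*}
Subtracting $x\sqrt{V'}=\Delta\sqrt{V'/V}$ gives
\begin{equation}\label{id}
\begin{gathered}
Y_s-x\sqrt{V'}=\frac{A_1(i')}{u'}+V'A_2(j')+\frac{A_3(k')}{v'}+E_s,\\
E_s=\frac\Delta2\big(\sqrt{V'/V}-1\big)^2+\frac{\Delta h}{2n}\Big(\frac v{v'}-\frac u{u'}\Big).
\end{gathered}
\end{equation}
The remainder $E_s$ is not random. It is nonnegative when only one of $g,h,f$ is nonzero.

\emph{Step 2: linear boundaries.}
Let $\epsilon\le1/10$ be the absolute constant chosen in Claim \ref{c5} below. Put $N_1=N_2=\lfloor\epsilon u\rfloor$ and $N_3=\lfloor\epsilon v\rfloor$, and let
\[
\Omega=\{A_a(t_a\pm q)\le0\ \text{ for }1\le q\le N_a,\ a=1,2,3\}.
\]
The six walks come in three pairs. The outer pair is
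\[
A_1(i-q)=S_i-S_{i-q}-(d_1+\bar X)q,\qquad A_3(k+q)=S_k-S_{k+q}-(d_3-\bar X)q.
\]
The variables $A_1(i+q)+d_1q$ and $A_2(j-q)+d_2q$ are the sums of the first $q$ and the last $q$ of the residuals $\mu_1-X_l$, $i<l\le j$. Likewise $A_2(j+q)+d_2q$ and $A_3(k-q)+d_3q$ are formed from the residuals $X_l-\mu_2$, $j<l\le k$. The two sets of residuals, the observations outside $(i,k]$, and $\bar X\sim N(0,1/n)$ are mutually independent, and the conditioning does not affect their laws.

Consider $L$ standard normal variables conditioned to have sum zero. The first $N$ and the last $N'$ of them, with total $y$ and $N+N'<L$, have the following density relative to independent standard normals:
\begin{equation}\label{bridge}
\Big(\frac L{L-N-N'}\Big)^{1/2}\exp\Big\{-\frac{y^2}{2(L-N-N')}\Big\}=\E\, e^{-\sigma\zeta y-(N+N')\sigma^2\zeta^2/2}.
\end{equation}
Here $\zeta$ is standard normal and $\sigma^2=-1/L$. Moreover, for all complex $z$,
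\begin{equation}\label{tilt}
p_N(d+z)=\E\big[e^{-zW_N-Nz^2/2};\ W_q\le dq,\ 1\le q\le N\big].
\end{equation}
So conditioning on the sum acts as an imaginary random drift. With $\sigma_0^2=1/n$, $\sigma_1^2=-1/u$ and $\sigma_2^2=-1/v$, we obtain
\begin{equation}\label{prod}
\begin{split}
\p(\Omega)={}&\E[p_{N_1}(d_1+\sigma_0\zeta)\,p_{N_3}(d_3-\sigma_0\zeta)]\;\E[p_{N_2}(d_2+\sigma_1\zeta)\,p_{N_1}(d_1+\sigma_1\zeta)]\\
&\times\E[p_{N_2}(d_2+\sigma_2\zeta)\,p_{N_3}(d_3+\sigma_2\zeta)].
\end{split}
\end{equation}

\begin{claim}\label{c4}
Let $d\ge d'>0$, and let $\sigma$ be real or purely imaginary. Suppose that $|\sigma|\le1$, $\varrho:=|\sigma/d'|^2\le8$ and $(N+N')|\sigma|^2\le1/2$. Write $\xi=\xi(d,N)$ and $\xi'=\xi(d',N')$. Then
\begin{align*}
\frac{\E[p_N(d+\sigma\zeta)p_{N'}(d'\pm\sigma\zeta)]}{p(d)p(d')}
={}&1+\frac{\sigma^2}2\Big\{\frac{p''(d)}{p(d)}\pm2\frac{p'(d)p'(d')}{p(d)p(d')}+\frac{p''(d')}{p(d')}\Big\}\\
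&+O\big(\varrho^2e^{-cd'^2}+\xi+\xi'+\xi\xi'\big).
\end{align*}
\end{claim}

In the three factors of \eqref{prod}, $\varrho$ is at most $\kappa$, $8/x^2$ and $2\kappa$, respectively. Also
\begin{equation}\label{long}
(N_a+1)d_a^2\ge\epsilon x^2/8\quad(a=1,2),\qquad (N_3+1)d_3^2\ge\epsilon/(2\kappa).
\end{equation}
Therefore $\xi(d_a,N_a)\le C\delta_t$ for each $a$.

By \eqref{ds} and Claim \ref{c1}(b), all the terms in $\sigma^2$ are $O(x^{-2}e^{-cd_3^2})$, except the two that contain $p''(d_3)$. Each of those is only $O(\kappa e^{-cd_3^2})$, but their sum is
\[
\frac12\Big(\frac1n-\frac1v\Big)\frac{p''(d_3)}{p(d_3)}=O\Big(\frac{u\,e^{-cd_3^2}}{vnd_3^2}\Big)=O(x^{-2}e^{-cd_3^2}).
\]
Products of terms in $\sigma^2$ are $O(\kappa^2e^{-cd_3^2})$. Hence
\begin{equation}\label{Omega}
\p(\Omega)=w_t\{1+O(\delta_t)\}.
\end{equation}

By \eqref{id}, the event $Z_m^*\le x$ implies all the constraints in $\Omega$ whose positions lie in $[0,m]$. Thus $Q_t(x)$ is at most the product \eqref{prod}, with the lengths in the first factor replaced by $N_1\wedge i$ and $N_3\wedge(m-k)$. The same expansion gives the upper bound in \eqref{local}.

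\emph{Step 3: a sufficient event.}
For a constant $K$ define
\[
\psi_1(q)=Kd_1q^2/u,\qquad\psi_2(q)=Kd_2q^2/u,\qquad\psi_3(q)=2Kd_3uq^2/v^2.
\]
Let $\Omega'\subset\Omega$ be the event that $A_a(t_a\pm q)\le-\psi_a(q)$ for all $q\le N_a$ and $a=1,2,3$. Put $\tau=\epsilon d_3/4$ and $D=D_1\cap D_2\cap D_3$, where
\begin{gather*}
D_1=\{|\bar X|\le\tau\},\qquad D_2=\Big\{\max_{j\le l\le k}|\beta_2(l)|\le\tau v\Big\},\\
D_3=\{|S_i-S_{i-q}|\vee|S_{k+q}-S_k|\le\tau(v+q)\ \text{ for all }q\ge1\}.
\end{gather*}
Let $\rho_s$ be the unconditional correlation of $Z_s$ and $Z_t$.

\begin{claim}\label{c5}
There are absolute constants $K\ge1$, $0<\epsilon\le1/(10K)$ and $\rho_0\in(1/2,1)$ with the following property. On $\Omega'\cap D$, we have $Z_s\le x$ whenever $\rho_s>\rho_0$, and $-Z_s\le x$ whenever $\rho_s<-\rho_0$.
\end{claim}

Conditionally, $Z_s\sim N(\rho_sx,1-\rho_s^2)$. So $\p(\pm Z_s>x)\le e^{-(1-\rho_0)x^2/4}$ when $\pm\rho_s\le\rho_0$, and therefore
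\begin{equation}\label{lower}
Q_t(x)\ge\p(\Omega'\cap D)-2m^3e^{-cx^2}.
\end{equation}

\emph{Step 4: the cost of passing from $\Omega$ to $\Omega'\cap D$.}

\begin{claim}\label{c6}
(a) Suppose $(N+1)d^2\ge c_0>0$ and $0<\eta\le1$. Let $\psi(q)$ be a linear combination, with nonnegative coefficients, of powers $q^\alpha$ with $0<\alpha\le2$. For $1\le q\le N$ and $y=qd^2$, suppose that
\[
\psi(q)\le\eta d^{-1}(y^{3/4}+y^2),\qquad\text{and}\qquad \psi(q)\le dq/2\ \text{ if }y\ge1.
\]
Then, with constants depending on $c_0$,
\[
\p\{W_q\le dq-\psi(q),\ q\le N\}\ge p_N(d)-C\eta\,p(d)e^{-cd^2}.
\]
(b) For $d,\tau,v>0$ and $N\ge0$,
\[
\p\{W_q\le dq\text{ for all }q\le N,\ \ |W_q|>\tau(v+q)\text{ for some }q\ge1\}\le2e^{-\tau^2v}p_N(d+\tau).
\]
\end{claim}

Condition on $\bar X$. By \eqref{bridge}, the joint law of the six walks is at most $C$ times the law of six independent Gaussian walks with the same drifts. By Claim \ref{c1}(a) and \eqref{long}, it follows that $\p(\Omega\mid\bar X)\le Cw_t(1+n\bar X^2)$. Hence $\p(\Omega\setminus D_1)\le Cw_te^{-c/\kappa}$.

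On $D_1$ each drift is within $d_a/4$ of $-d_a$. We have $\psi_a(q)\le Cx^{-2}d_a^3q^2$, and $\psi_a(q)\le d_aq/5$ for $q\le N_a$. So Claim \ref{c6}(a), with $\eta=C/x^2$, applies to each walk and gives
\[
\p\{(\Omega\setminus\Omega')\cap D_1\}\le Cw_tx^{-2}e^{-cd_3^2}.
\]
Since $\tau^2v\ge c/\kappa$, Claim \ref{c6}(b) for the outer walks gives $\p\{(\Omega\cap D_1)\setminus D_3\}\le Cw_te^{-c/\kappa}$.

For $D_2$, apply Claim \ref{c6}(b) with $\tau/4$ to the two walks inside $(j,k]$. Outside a subset of $\Omega\cap D_1$ of probability $Cw_te^{-c/\kappa}$, we get $|\beta_2|\le\tau v/2$ on $[j,j+N_2]$ and on $[k-N_3,k]$. Between these intervals, $\beta_2$ is the linear interpolation of its end values plus a Brownian bridge of length at most $v$, observed at the integers. This bridge is independent of the six walks and of $\bar X$. Its modulus exceeds $\tau v/2$ with probability at most $2e^{-\tau^2v/2}$. So $\p\{(\Omega\cap D_1)\setminus D_2\}\le Cw_te^{-c/\kappa}$.

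Because $1/\kappa\ge d_3^2$, we have $e^{-c/\kappa}\le C\delta_t$. The lower bound in \eqref{local} now follows from \eqref{Omega} and \eqref{lower}.

If $k=m$, no triple has $k'>k$, and we omit the walk $A_3(k+q)$ from $\Omega$ and $\Omega'$. The first factor in \eqref{prod} becomes $\E p_{N_1}(d_1+\sigma_0\zeta)$. This equals $p(d_1)\{1+O(\kappa)\}$, by the proof of Claim \ref{c4} with one factor deleted. The cancellation is lost, but every relative error is still $O(\kappa)$. Steps 3 and 4 are unchanged, with $w_t/p(d_3)$ in place of $w_t$. This proves \eqref{edge}.
\end{proof}

\begin{proof}[Proof of Claim \ref{c4}]
On $\{|\sigma\zeta|\le d'/4\}$, replace $p_N$ and $p_{N'}$ by $p$. By Claim \ref{c1}(b) the relative cost is $O(\xi+\xi'+\xi\xi')$. Expand $p(d+z)p(d'\pm z)$ to third order at $z=0$. The odd terms have mean zero, and the remainder is at most $Cp(d)p(d')|z/d'|^4e^{-d'^2/16}$.

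On the complementary event, the integrand has modulus at most $Ce^{\zeta^2/4}p_N(d)p_{N'}(d')$. For imaginary $\sigma$ this follows from \eqref{tilt}, and for real $\sigma$ from monotonicity and Claim \ref{c1}(a). Moreover, since $1/\varrho\ge d'^2$,
\[
\E\big[e^{\zeta^2/4};\,|\zeta|>1/(4\sqrt\varrho)\big]\le Ce^{-c/\varrho}\le C\varrho^2e^{-cd'^2}.
\]
This bounds the contribution of the complementary event. It also bounds the effect of the truncation on the terms of order zero and two.
\end{proof}

\begin{proof}[Proof of Claim \ref{c5}]
Constants $C$ in this proof do not depend on $\epsilon$ or $K$. There are two kinds of highly correlated triple.

Call $s=(i',j',k')=(i+g,j+h,k+f)$ a \emph{direct neighbor} of $t$ if
\[
|g|,|h|\le\epsilon u,\qquad v'':=k'-j>0,\qquad\theta:=u|1/v''-1/v|\le\epsilon.
\]
Call $s=(l,i',j')=(l,i+g,j+h)$ a \emph{mirror neighbor} if
\[
|g|,|h|\le\epsilon u,\qquad v\ge u/\epsilon,\qquad v':=i'-l\ge u/\epsilon.
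\]
A mirror neighbor compares almost the same short window with a long window on its other side. In both cases $u'=j'-i'$ and $V'=1/u'+1/v'$.

\emph{Classification.}
Write $Z_s=\langle\mathbf z_s,X\rangle$ with $\|\mathbf z_s\|=1$. The positive part $\mathbf z_t^+$ is constant on its support $(i,j]$ and has squared norm $1/(1+u/v)\ge1/2$.

Suppose $\|\mathbf z_t-\mathbf z_s\|\le\eta$ with $\eta$ small. Then the positive parts are within $\eta$ of each other. Comparing their supports gives $|g|+|h|\le C\eta^2u$, and comparing their norms gives $|u/v-u'/v'|\le C\eta$. Hence $v'\ge u/2$ and $\theta\le C\eta$.

Suppose instead that $\|\mathbf z_t+\mathbf z_s\|\le\eta$, and write $s=(l,i',j')$. The same comparison of supports gives $|g|+|h|\le C\eta^2u$. The negative parts of $\mathbf z_t$ and $-\mathbf z_s$ then have disjoint supports, so each has norm at most $\eta$. That is, $u/n\le\eta^2$ and $u'/(u'+v')\le\eta^2$.

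Thus, given $\epsilon$, we can choose $\rho_0$ so that $s$ is a direct neighbor when $\rho_s>\rho_0$ and a mirror neighbor when $\rho_s<-\rho_0$.

\emph{Direct neighbors.}
Here $u'\asymp u$ and $v'\asymp v''\ge u/2$. Therefore
\[
u|1/u'-1/u|+u|1/v'-1/v|\le C\{(|g|+|h|)/u+\theta\}.
\]
Since $V\ge1/u$, the remainder in \eqref{id} satisfies
\begin{equation}\label{Es}
E_s\le C\Delta\{(g/u)^2+(h/u)^2+\theta^2\}.
\end{equation}

We check that $A_3(k')\le-Kd_3|f|\theta$ on $\Omega'\cap D$. If $|f|\le\epsilon v$, this holds because $\theta=u|f|/(vv'')\le2u|f|/v^2$. If $|f|>\epsilon v$, the event $D$ gives $A_3(k')\le-d_3|f|/2$, and $K\theta\le1/10$.

Now $d_1\ge\Delta/4$, and $d_3|f|/v'\asymp d_3v\theta/u=d_1\theta$. So the three random terms in \eqref{id} sum to at most
\[
-C^{-1}K\Delta\{(g/u)^2+(h/u)^2+\theta^2\}.
\]
For $K$ large enough, \eqref{Es} gives $Z_s\le x$.

\emph{Mirror neighbors.}
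We have $S_{i'}-S_i=-A_1(i')+g(\bar X+d_1)$. The calculation leading to \eqref{id} now gives
\begin{equation}\label{mirror}
\begin{split}
-Y_s-x\sqrt{V'}={}&V'A_1(i')+\frac{A_2(j')}{u'}+\frac\Delta2\big(\sqrt{V'/V}-1\big)^2\\
&-d_3\Big(1+\frac v{v'}\Big)+R_s,
\end{split}
\end{equation}
where
\[
R_s=\bar X-\frac{d_3h}{u'}-\frac{S_i-S_l+g(\bar X+d_1)}{v'}.
\]
Since $1\le i-l\le2v'$ and $ud_1=vd_3$, on $D$ we have $|R_s|\le C\epsilon d_3(1+v/v')$. The square term in \eqref{mirror} is at most
\[
C\Delta\Big\{\frac{g^2+h^2}{u^2}+\frac{u^2}{v^2}+\frac{u^2}{v'^2}\Big\}\le C\Delta\frac{g^2+h^2}{u^2}+C\epsilon d_3\Big(1+\frac v{v'}\Big).
\]
Choose first $K$ large and then $\epsilon$ small. The right side of \eqref{mirror} is then negative on $\Omega'\cap D$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c6}]
(a) For $0\le s\le1$ let $F(s)=\p\{W_q\le dq-s\psi(q),\ q\le N\}$. By the Markov property,
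\[
-F'(s)=\sum_{q=1}^N\psi(q)\,f_q\,P_q^-\,P_q^+ .
\]
Here $f_q$ is the density of $W_q$ at the boundary. The factors $P_q^-$ and $P_q^+$ are the conditional probabilities, given that $W_q$ is on the boundary, that the earlier and the later constraints hold.

With $y=qd^2$, we have $f_q\le Cq^{-1/2}e^{-y/8}$. Since $\psi$ increases, $P_q^+\le p_{N-q}(d)$. The earlier constraints force the bridge $W_l-lW_q/q$ to stay below
\[
s\{l\psi(q)/q-\psi(l)\}\le\frac{2\psi(q)}q\min(l,q-l),
\]
where we used $1-z^\alpha\le2(1-z)$ for $0\le z\le1$. Keep only the first and last $\lfloor q/3\rfloor$ of these constraints. By \eqref{bridge} and Claim \ref{c1}(a),
\[
P_q^-\le\sqrt3\,p_{\lfloor q/3\rfloor}\big(2\psi(q)/q\big)^2\le\frac Cq\Big\{1+\frac{\psi(q)^2}q\Big\}\le\frac Cq(1+y^3).
\]
Consequently
\[
-F'(s)\le C\eta\sum_{q=1}^Nd^2y^{-3/4}e^{-y/16}\,p_{N-q}(d).
\]
For $d\ge1$ the sum is at most $Ce^{-cd^2}$. Suppose $d<1$. The terms with $q\le(N+1)/2$ have $p_{N-q}(d)\le Cd$, so they contribute at most $Cd$. The remaining terms have $y\ge c_0/2$. By Claim \ref{c1}(a) they contribute at most
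\[
Cd+Cd^2N^{1/2}e^{-Nd^2/32}\le Cd.
\]
Integrating over $s$ proves (a).

(b) Fix a sign, and let $T'$ be the first $q$ with $\pm W_q>\tau(v+q)$. Let $\p'$ give the steps mean $\pm\tau$ up to time $T'$ and mean zero afterwards. On $\{T'<\infty\}$,
\[
d\p/d\p'=\exp(\mp\tau W_{T'}+T'\tau^2/2)\le e^{-\tau^2v}.
\]
Under $\p'$, the process $W_q+\tau q$ is bounded below by a standard Gaussian walk. Hence $\p'(W_q\le dq,\ q\le N)\le p_N(d+\tau)$. Adding the two signs proves (b).
\end{proof}

\subsection{Appendix B}

Here we prove the remaining results of Sections 2 and 3.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $b\le m\le c_1b^2$ and $b\le x\le2b$, where $c_1\le1/4$ will be chosen small. The other constants do not depend on $c_1$. Claim \ref{c2} applies to every triple, after reversal if necessary. By \eqref{H} and \eqref{kap},
\[
\sum_tw_t\delta_t\le C\Big\{\frac{m^4}{b^4}+\frac{m^2\log(2m)}{b^2}\Big\}\le C\Big\{c_1+\frac{\log(2m)}m\Big\}\frac{m^3}{b^2}.
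\]
Consider the triples with
\[
k=m,\qquad m/4\le v\le m/2,\qquad m^2/(2b^2)\le u\le m^2/b^2.
\]
There are at least $cm^3/b^2$ of them. Each has $u\le v$, $1/4\le d_3^2\le16$ and $\kappa\le2c_1$. Thus $w_t\ge c$ and $1/p(d_3)\ge1+c$. If $c_1$ is small and $b$ is large, \eqref{edge} gives $Q_t(x)\ge w_t+c$ for these triples.

Use \eqref{local} for all other triples. For $c_1$ small enough and $b$ large enough,
\[
\sum_tQ_t(x)\ge G_m(x)+cm^3/b^2\ge G_m(b)(1+c/b^2),
\]
since $G_m(b)\le m^3$. Integrate over $[b,2b]$ in \eqref{argmax}, and use $\Phi(-2b)=o(b^{-2})\Phi(-b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The formula for $w_{u,v}$ makes sense for real $u,v>0$, and $w_{u,v}(b)=w_{u/b^2,v/b^2}(1)$. By \eqref{w} and dominated convergence,
\[
b^{-4}\gamma(b)\to\int_0^\infty\!\!\int_0^\infty w_{u,v}(1)\,du\,dv<\infty.
\]
Substitute $y=2d_1$ and $z=2d_3$, so that $u=1/\{y(y+z)\}$ and $v=1/\{z(y+z)\}$. The Jacobian is $2\{yz(y+z)\}^{-2}$, and
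\[
w_{u,v}(1)=\tfrac18\{yz(y+z)\}^2\nu(y)\nu(z)\nu(y+z).
\]
So the integral equals $J/4$. By \eqref{linear}, $\lambda(m,b)\sim\frac12Jmb^3\varphi(b)$ when $b^2\sim2\log m$. At the threshold in the corollary this tends to $e^{-y}$, and Theorem \ref{t1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Constants may now depend on $r$. By rotation invariance, \eqref{argmax} holds with the $\chi_r$ density in place of $2\varphi$, and with $Q_t(x)$ conditioned on $Z_t=(x,0,\dots,0)$. The $\chi_r$ law has hazard rate at most $2b$ on $[0,b]$, and $\E\{(\chi_r/b)^C-1\mid\chi_r\ge b\}=O(b^{-2})$. Claim \ref{c3} follows with $\p(\chi_r\ge b)$ in place of $\Phi(-b)$, on bounding $R$ coordinate by coordinate. So the proofs of Theorems \ref{t1} and \ref{t2} carry over once Claim \ref{c2} is established.

The upper bound in Claim \ref{c2} follows by looking only at the first coordinate. For the lower bounds, let $\perp$ denote the other $r-1$ coordinates, which are independent of the first. They satisfy \eqref{id} and \eqref{mirror} with $x=\Delta=d_a=0$. Below, $d_a$, $\Delta$ and $\tau$ keep their values for the first coordinate.

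Outside an event of probability $Cm^3e^{-cx^2}$, we have $|Z_s|\le x$ whenever $|\rho_s|\le\rho_0$, and $\pm Z_{s,1}\ge0$ whenever $\pm\rho_s>\rho_0$. In the latter case it suffices to show that $\pm Z_{s,1}\le x-|Z_s^\perp|^2/x$. Neighbors have $x\sqrt{V'}\ge\Delta/2$. So it is enough to keep the right sides of \eqref{id} and \eqref{mirror} nonpositive after adding $2|Y_s^\perp|^2/\Delta$.

Let $D^\perp$ be the event that every other coordinate satisfies the inequalities defining $D$. Then $\p(D^\perp)\ge1-Ce^{-c/\kappa}$. Let $\Xi\ge1$ be the smallest number such that
\[
d_a^2|A_a^\perp(t_a\pm q)|^2\le\Xi\,(y^{3/4}+y^{5/4}),\qquad y=qd_a^2,\quad q\le N_a,\quad a=1,2,3.
\]
Each coordinate of each of these walks is a standard Gaussian walk plus $q$ times a centered normal variable of variance at most $1/N_a$. For a Brownian motion $B$, the variable $\sup_y|B(y)|/(y^{3/4}+y^{5/4})^{1/2}$ is finite by the law of the iterated logarithm, and so has a Gaussian tail. Hence $\p(\Xi>z)\le Ce^{-cz}$.

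For a direct neighbor, the added term is at most
\[
\frac C\Delta\Big\{\frac{|A_1^\perp(i')|^2+|A_2^\perp(j')|^2}{u'^2}+\frac{|A_3^\perp(k')|^2}{v'^2}\Big\}.
\]
We have $1/(\Delta u)\le4d_1/x^2$ and $1/(\Delta v)=2d_3/x^2$. So when $|f|\le\epsilon v$, the added term is absorbed by increasing each $\psi_a(q)$ by
\begin{equation}\label{extra}
C\Xi x^{-2}d_a^{-1}(y^{3/4}+y^{5/4}).
\end{equation}
When $|f|>\epsilon v$, on $D^\perp$ we have $|A_3^\perp(k')|\le Cd_3|f|$. Its contribution is then at most $C\theta d_3|f|/v'$, which is absorbed by $A_3(k')\le-d_3|f|/2$ if $\epsilon$ is small.

For a mirror neighbor, the terms in $A_1^\perp$ and $A_2^\perp$ are again absorbed by \eqref{extra}. On $D^\perp$, the remaining term satisfies $|R_s^\perp|^2/\Delta\le C\epsilon d_3(1+v/v')$. It is absorbed by $-d_3(1+v/v')$ in \eqref{mirror}.

Now condition on the other coordinates, on the event $D^\perp\cap\{\Xi\le x\}$. Since $y\le x^2$, the quantity \eqref{extra} is $o(d_aq)$ for $y\ge1/2$. So Claim \ref{c6}(a) applies to the increased $\psi_a$ with $\eta=C\Xi/x^2$. Step 4 of the proof of Claim \ref{c2} shows that the modified event $\Omega'\cap D$ has conditional probability at least $w_t(1-C\Xi\delta_t)$. Taking expectations, and using $\E\Xi\le C$ and $\p(\Xi>x)\le Ce^{-cx}$, gives the lower bound in \eqref{local}. The same argument gives \eqref{edge}.

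Finally, when $b^2\sim2\log m$,
\[
\lambda_r(m,b)\sim Jm(b^2/2)^{1+r/2}e^{-b^2/2}/\Gamma(r/2),
\]
which gives the stated centering.
\end{proof}

\end{document}
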